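# A short proof of Tumanov's theorem on non-sectorial Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tumanov developed Weyl–Titchmarsh theory for $-y''+qy$ on the half-line, with complex $q$, under the condition $\operatorname{Re}\sqrt q\ge c+\frac14|q'/q|$ near infinity. We derive his main theorem, at full strength, from one a priori estimate. The same estimate shows that, under his condition, the resolvent is compact if and only if $|q|\to\infty$.

## 1. Results and earlier work

Let $q\in L^1_{\rm loc}[0,\infty)$ be complex-valued, and put $\ell y=-y''+qy$. Write $\|\cdot\|$ for the norm of $L^2=L^2(0,\infty)$. The space

$$D=\{y\in L^2:\ y,y'\in AC_{\rm loc}[0,\infty),\ \ell y\in L^2\}$$

always carries the graph norm $\|y\|+\|\ell y\|$. Fix $(\alpha_0,\alpha_1)\in\mathbb C^2\setminus\{0\}$ and set

$$U(y)=\alpha_0y(0)+\alpha_1y'(0),\qquad D_U=\{y\in D:U(y)=0\}.$$

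Let $D_U^0$ consist of the $y\in D_U$ that vanish for large $x$. Let $L_U$ and $L_U^0$ be the restrictions of $\ell$ to $D_U$ and $D_U^0$, and put $R_\lambda=(L_U-\lambda)^{-1}$. Let $\chi(\cdot,\lambda)$ be the solution of

$$\ell\chi=\lambda\chi,\qquad \chi(0)=-\alpha_1,\quad \chi'(0)=\alpha_0 .$$

Define $\mathscr N$ as the set of $\mu\in\mathbb C$ for which there are $a,c>0$ with the following properties. On $[a,\infty)$ the function $q-\mu$ is locally absolutely continuous and omits $(-\infty,0]$, and its principal square root $p$ satisfies

$$\operatorname{Re}p\ \ge\ c+\tfrac12\,|p'/p|\quad\text{a.e.}\tag{A}$$

This is condition A of [1] for $q-\mu$, with the widest sector allowed there ($\kappa=0$).

**Theorem 1** (Tumanov [1, Theorem 1]). *Suppose $\mathscr N\ne\varnothing$.*

**(a)** *The closure of $L_U^0$ is $L_U$.*

*Let $\Omega\subset\mathscr N$ be open and connected. There is a function $\eta(x,\lambda)$ on $[0,\infty)\times\Omega$ with the following properties.*

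**(b)** *The functions $\eta$ and $\eta'=\partial_x\eta$ are jointly continuous, and holomorphic in $\lambda$. For each $\lambda\in\Omega$, $\eta(\cdot,\lambda)$ is a nontrivial $L^2$ solution of $\ell y=\lambda y$, and the only one up to a constant factor.*

**(c)** *The spectrum of $L_U$ in $\Omega$ is discrete and consists of the zeros of $\mathscr W(\lambda)=U(\eta(\cdot,\lambda))$. Each zero is an eigenvalue with a one-dimensional eigenspace. The dimension of its root subspace is finite and equals the order of the zero.*

**(d)** *For all other $\lambda\in\Omega$ and all $f\in L^2$,*

$$(R_\lambda f)(x)=\frac{\eta(x,\lambda)}{\mathscr W(\lambda)}\int_0^x\chi(\xi,\lambda)f(\xi)\,d\xi+\frac{\chi(x,\lambda)}{\mathscr W(\lambda)}\int_x^\infty\eta(\xi,\lambda)f(\xi)\,d\xi .$$

**Theorem 2.** *Suppose $\mathscr N\neq\varnothing$. Then $L_U$ has compact resolvent if and only if $|q(x)|\to\infty$ as $x\to\infty$. In that case (b)–(d) hold with $\Omega=\mathbb C$.*

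### Earlier work

Sims [3], Lidskii [4] and Brown–McCormack–Evans–Plum [5] extended Weyl's theory to potentials with values in a half-plane. Ishkin [6], following Naimark, treated wider sectors by WKB asymptotics, which need more smoothness.

The only proof of Theorem 1 that I know is the one in [1]. It first proves a derivative bound for $L^2$ solutions. It then constructs nested Weyl discs on a tail $[a,\infty)$ and shows that they shrink uniformly in $\lambda$. Next it bounds the Dirichlet and Neumann Green operators on the tail. Finally it extends these objects to $[0,\infty)$, glues them in $\lambda$, and recombines them to fit the boundary condition.

Compactness of the resolvent is proved in [1, Theorem 2] under the stronger assumption $\operatorname{Re}p-\frac12|p'/p|\to\infty$. Under $|q|\to\infty$, only discreteness of the spectrum is asserted there. The later paper [2], which uses Theorem 1 as an input, gives a Molchanov-type sufficient condition. Its hypotheses force $\operatorname{Re}p-\frac12|p'/p|\ge c_0|p|$ with $c_0>0$.

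### What is new

We obtain the resolvent first and the Weyl solution afterwards. The main observation is that $\operatorname{Re}(1/p)>0$. So if the multiplier $1/p$ is kept fixed, adding a nonnegative function to the potential only improves the energy inequality. This gives one estimate on the whole half-line, for the given boundary condition, on the full domain $D_U$. The Weyl solution then comes from a one-line formula. No Weyl discs, uniform limits, estimates of Green integrals, auxiliary boundary conditions or gluing are needed.

The argument also proves $\mathscr W\not\equiv0$, a fact needed for discreteness and used without comment in [1]. Theorem 2 sharpens the compactness results just quoted.

The quantity $\operatorname{Re}(\bar yy'/p)$ and its differential identity are taken from [1]. Related multiplier methods appear in [2, 7, 8, 9]. The cutoff argument is the classical one of Caccioppoli and Wienholtz. Recovering solutions from a resolvent, and Jordan chains from Taylor coefficients, are standard devices. No result of [1] or [2] is used.

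## 2. Standard tools

None of the following facts involves (A).

**Local regularity.** *The space $D$ is complete, and restriction $D\to C^1[0,n]$ is bounded for every $n$.*

Indeed, variation of constants gives $y=w+V\ell y$ on $[0,n]$, where $V:L^2(0,n)\to C^1[0,n]$ is bounded and $\ell w=0$. On the two-dimensional space of such $w$ all norms are equivalent, which gives the bound. The representation survives graph-norm limits, which gives completeness.

Consequently $U$ is continuous on $D$ and $L_U$ is closed. By Arzelà–Ascoli, multiplication by $\mathbf 1_{[0,n]}$ is compact from $D$ to $L^2$.

**Lagrange's identity.** If $\ell w=\lambda w$ and $y\in D$ vanishes for large $x$, integration by parts gives

$$\int_0^\infty w\,(\ell-\lambda)y\,dx=y'(0)w(0)-y(0)w'(0).\tag{1}$$

When $w$ has the initial data of $\chi$, the right side is $-U(y)$.

**Analytic Fredholm theorem** [10, Theorem VI.14]. Let $F$ be a holomorphic family of compact operators on a connected open set $S$, with $I-F$ invertible at some point. Then $I-F$ is invertible outside a set with no limit point in $S$. It has a nontrivial kernel at each point of that set, and its inverse is meromorphic on $S$.

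**Weierstrass theorem** [11, Theorem 15.11]. Let $\Omega\subset\mathbb C$ be open and let $Z\subset\Omega$ have no limit point in $\Omega$. Then some holomorphic function on $\Omega$ vanishes exactly on $Z$, to any prescribed finite orders.

## 3. The estimate

Fix $\mu\in\mathscr N$ and the corresponding $a,c,p$. Extend $p$ to $[0,a]$ by the constant $p(a)$. Then $p\in AC_{\rm loc}[0,\infty)$, and both (A) and $|p|\ge c$ hold on the whole half-line. Put $J=\mathbf 1_{[0,a]}$.

**Lemma.** *There is $\tau>0$ such that, for every bounded measurable real function $b\ge\tau J$, the operator $T=L_U-\mu+b$ maps $D_U$ bijectively onto $L^2$ and*

$$c\|y\|\le\|Ty/p\|\le c^{-1}\|Ty\|\qquad(y\in D_U).\tag{2}$$

*Moreover, $D_U^0$ is dense in $D_U$.*

**Proof.** The function $v=q-\mu-p^2$ is integrable and vanishes for $x>a$. Take $y\in D_U$ and put

$$f=Ty,\qquad z=y'/p,\qquad h=\operatorname{Re}(z\bar y).$$

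Since $y''=(p^2+v+b)y-f$, we have

$$(z\bar y)'=p|y|^2+\bar p|z|^2-\frac{p'}p\,z\bar y+\frac{b+v}p\,|y|^2-\frac fp\,\bar y .$$

Let $\gamma=\operatorname{Re}(1/p(a))>0$, so that $\operatorname{Re}(b/p)\ge\gamma\tau J$. Taking real parts and using (A) with $|zy|\le\frac12(|y|^2+|z|^2)$, we get

$$c|y|^2+c|z|^2+\gamma\tau J|y|^2\le h'+c^{-1}|v||y|^2+|fy/p|.\tag{3}$$

Multiply (3) by $\theta^2$, where $\theta=\max(1-x/n,0)$, and integrate. The term with $h'$ contributes

$$\int_0^\infty\theta^2h'=-h(0)+\frac2n\int_0^n\theta h\le|h(0)|+\frac1n\|y\|^2+\frac1n\|\theta z\|^2 .$$

The boundary condition gives $h(0)=0$ if $\alpha_1=0$, and $|h(0)|\le c^{-1}|\alpha_0/\alpha_1|\,|y(0)|^2$ otherwise. Move the finite term $\frac1n\|\theta z\|^2$ to the left and let $n\to\infty$. By monotone convergence,

$$c\|y\|^2+c\|z\|^2+\gamma\tau\|Jy\|^2\le\|f/p\|\,\|y\|+K\max_{[0,a]}|y|^2,\tag{4}$$

where $K$ depends only on $c$, $U$ and $\|v\|_{L^1}$. In particular $z\in L^2$.

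On $[0,a]$ we have $y'=p(a)z$, and therefore

$$K\max_{[0,a]}|y|^2\le K\int_0^a\Bigl(\frac{|y|^2}a+2|yy'|\Bigr)\le c\|z\|^2+M\|Jy\|^2,\qquad M=\frac Ka+\frac{K^2|p(a)|^2}c .$$

Choose $\tau>M/\gamma$. Then (4) gives $c\|y\|^2\le\|f/p\|\,\|y\|$, which proves (2).

Next let $w$ solve $(\ell-\mu+b)w=0$ with the initial data of $\chi$. Since $w\neq0$, $U(w)=0$ and $T$ is injective, $w\notin L^2$. Thus the functional $f\mapsto\int wf$ is unbounded on the compactly supported $L^2$ functions, so its kernel is dense in $L^2$.

For $f$ in this kernel, solve $(\ell-\mu+b)y=f$ with $y=0$ to the right of the support of $f$. Identity (1), for the potential $q+b$, gives $U(y)=0$. Hence $y\in D_U^0$, and so $TD_U^0$ is dense in $L^2$.

By (2), $\|Ty\|$ is equivalent to the graph norm. So $T$ is an isomorphism of the complete space $D_U$ onto a closed subspace of $L^2$. Since $TD_U^0$ is dense, $T$ is onto and $D_U^0$ is dense in $D_U$. ∎

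## 4. Proof of Theorem 1

Part (a) is the last assertion of the Lemma.

Call an open set *regular* if the spectrum of $L_U$ in it consists of isolated eigenvalues and $R_\lambda$ is meromorphic on it. Step 1 shows that $\Omega$ is regular. Steps 2–4 prove (b)–(d) on every regular set.

**Step 1: $\Omega$ is regular.** Take $\mu\in\Omega$, with $\tau$ and $J$ as in §3, and put $B=L_U+\tau J$. By the Lemma with $b=\tau J+t$, the ray $\{\mu-t:t\ge0\}$ lies in the resolvent set of $B$. Let $S$ be the component of that set containing the ray. On $S$,

$$L_U-\lambda=(I-F(\lambda))(B-\lambda),\qquad F(\lambda)=\tau J(B-\lambda)^{-1}.$$

The family $F$ is holomorphic, and compact by local regularity. By the Lemma with $b\equiv\tau$, the left side is bijective at $\lambda=\mu-\tau\in S$. The analytic Fredholm theorem now shows that $S$ is regular. Every point of $\Omega$ thus has a regular neighbourhood, so $\Omega$ is regular.

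**Step 2: the Weyl solution.** Choose $u\in D$ with $U(u)=1$, for example a suitable solution of $\ell w=0$ multiplied by a smooth cutoff. Define

$$e(\lambda)=u-R_\lambda(\ell-\lambda)u .$$

Then $\ell e=\lambda e$ and $U(e)=1$. The function $e$ is meromorphic on $\Omega$ with values in $L^2$. Because $\ell e=\lambda e$, it is also meromorphic with values in $D$.

By the Weierstrass theorem, choose a holomorphic $\mathscr W$ on $\Omega$ whose zeros are exactly the poles of $e$, with the same orders. Then

$$\eta=\mathscr W e$$

extends to a holomorphic map $\Omega\to D\setminus\{0\}$, with $\ell\eta=\lambda\eta$ and $U(\eta)=\mathscr W\not\equiv0$. By local regularity, $\eta$ is holomorphic with values in each $C^1[0,n]$. This gives the continuity and holomorphy in (b).

For uniqueness, suppose that for some $\lambda$ every solution $w$ of $\ell w=\lambda w$ lies in $L^2$. Then both sides of (1) are continuous in $y\in D$, so by (a) the identity holds for all $y\in D_U$. Taking $y=\chi\in D_U$ gives $U(w)=0$ for every solution $w$. This is impossible, since the initial data of $w$ are arbitrary. This proves (b).

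**Step 3: multiplicities.** Every spectral point in $\Omega$ is an isolated eigenvalue. By (b), $\nu\in\Omega$ is an eigenvalue exactly when $\mathscr W(\nu)=0$, and its eigenspace is then one-dimensional.

Expand $\eta=\sum_{j\ge0}(\lambda-\nu)^j\eta_j$ in $D$, and let $A=\ell-\nu$ with domain $D$. Comparing coefficients gives

$$A\eta_0=0,\qquad A\eta_j=\eta_{j-1}\ \ (j\ge1),\qquad \mathscr W(\lambda)=\sum_{j\ge0}U(\eta_j)(\lambda-\nu)^j .$$

Since $\eta_0\ne0$, the $\eta_j$ are linearly independent. Since $\dim\ker A=1$, we have $\dim\ker A^{k+1}\le k+1$. So $\eta_0,\dots,\eta_k$ is a basis of $\ker A^{k+1}$.

A vector $y=\sum_{j\le k}c_j\eta_j$ with $c_k\ne0$ is a root vector of $L_U$ exactly when $U(A^iy)=0$ for $i=k,k-1,\dots,0$. This triangular system says that $U(\eta_0)=\dots=U(\eta_k)=0$. Hence the root subspace has the basis $\eta_0,\dots,\eta_{m-1}$, where $m$ is the order of the zero of $\mathscr W$ at $\nu$. This proves (c).

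**Step 4: the resolvent formula.** Denote the right side of (d) by $Gf$, and first let $f$ have compact support. The Wronskian $\eta\chi'-\eta'\chi$ equals $\mathscr W$, so differentiation gives $(\ell-\lambda)Gf=f$. The initial data of $Gf$ are proportional to those of $\chi$, and $Gf$ is a multiple of $\eta$ for large $x$. Therefore $Gf\in D_U$ and $Gf=R_\lambda f$.

For fixed $x$, both $(Gf)(x)$ and $(R_\lambda f)(x)$ are continuous in $f\in L^2$. The first is so because $\eta\in L^2$, and the second by local regularity. Hence they agree for all $f$. This proves (d). ∎

## 5. Proof of Theorem 2

Fix $\mu\in\mathscr N$, with $c,p,\tau$ as in §3. By the Lemma, $R=R_{\mu-\tau}$ exists. It is given by (d), because the resolvent set is regular.

Suppose $|q|\to\infty$. The kernel of $R\mathbf 1_{[0,n]}$ vanishes for $\xi>n$, is bounded on $[0,n]^2$, and equals $\eta(x)\chi(\xi)/\mathscr W$ for $\xi\le n<x$. So this operator is Hilbert–Schmidt. By (2),

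$$\|R-R\mathbf 1_{[0,n]}\|\le c^{-1}\sup_{x>n}|p(x)|^{-1}\longrightarrow0 .$$

Hence $R$ is compact. By the Riesz–Schauder theory, $\mathbb C$ is then regular, and Steps 2–4 apply with $\Omega=\mathbb C$.

Conversely, suppose $|q|\not\to\infty$. Then $|p(x_k)|\le N$ for some $N$ and some $x_k\to\infty$ with $x_k>a$. Condition (A) gives

$$|(1/p)'|\le 2\operatorname{Re}p/|p|\le2 .$$

Therefore $|p|\le2N$ on the intervals $[x_k,x_k+1/(4N)]$, which we may take to be disjoint. So $q$ is uniformly bounded on them. Translates of one normalized smooth bump to these intervals are orthonormal in $L^2$ and bounded in $D_U$. Hence the resolvent is not compact. ∎

## References

1. S. N. Tumanov, *Weil–Titchmarsh theory as applied to the singular non-sectorial Schrödinger operator. Conditions for discreteness of the spectrum and compactness of the resolvent*, arXiv preprint, July 2023. See also Dokl. Math. **107** (2023), 117–119.
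2. S. N. Tumanov, *Molchanov's criterion for compactness of the resolvent for a nonselfadjoint Sturm–Liouville operator*, Sb. Math. **215** (2024), 1249–1268; arXiv:2402.10577.
3. A. R. Sims, *Secondary conditions for linear differential operators of the second order*, J. Math. Mech. **6** (1957), 247–285.
4. V. B. Lidskii, *A non-selfadjoint operator of Sturm–Liouville type with a discrete spectrum*, Trudy Moskov. Mat. Obshch. **9** (1960), 45–79.
5. B. M. Brown, D. K. R. McCormack, W. D. Evans, M. Plum, *On the spectrum of second-order differential operators with complex coefficients*, Proc. R. Soc. Lond. A **455** (1999), 1235–1257.
6. Kh. K. Ishkin, *Spectral properties of the non-sectorial Sturm–Liouville operator on the semiaxis*, Mat. Zametki **113** (2023), 693–712.
7. Y. Almog, B. Helffer, *On the spectrum of non-selfadjoint Schrödinger operators with compact resolvent*, arXiv:1410.5122.
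8. D. Krejčiřík, N. Raymond, J. Royer, P. Siegl, *Non-accretive Schrödinger operators and exponential decay of their eigenfunctions*, arXiv:1605.02437.
9. S. Bögli, M. Marletta, *Essential numerical ranges for linear operator pencils*, arXiv:1909.01301.
10. M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.
11. W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
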